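# Chain conditions in topological spaces with a locally uniform $\omega^\omega$-base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that a $T_0$-space with a locally uniform $\omega^\omega$-base is cosmic if and only if it has the Knaster property. This improves Banakh's theorem on separable spaces with a uniform $\omega^\omega$-base, and it removes PFA from his results on locally uniform bases. The Knaster property can be replaced by countable cellularity if and only if $\omega_1<\mathfrak b$. Whether it can be replaced by countable spread is independent of $\mathrm{ZFC}+(\omega_1=\mathfrak b)$. We also solve a problem of Banakh on spaces whose universal uniformity has an $\omega^\omega$-base.

## Introduction

For an entourage $U\subset X\times X$ and a set $A\subset X$, put $U[A]=\{y:\exists x\in A\ (x,y)\in U\}$ and $U[x]=U[\{x\}]$. A family of entourages $(U_\alpha)_{\alpha\in\omega^\omega}$ on a topological space $X$ is called

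- an *$\omega^\omega$-base* if $U_\beta\subset U_\alpha$ whenever $\alpha\le\beta$, and $(U_\alpha[x])_{\alpha\in\omega^\omega}$ is a neighborhood base at each $x\in X$;
- a *locally uniform* $\omega^\omega$-base if, in addition, each neighborhood of each $x$ contains a set $U_\alpha[U_\alpha^{-1}[U_\alpha[x]]]$;
- a *uniform* $\omega^\omega$-base if it is an $\omega^\omega$-base and a base of a uniformity.

A regular $T_0$-space is *cosmic* if it has a countable network. The main theorem of Banakh's memoir [1, 6.10.1] says, in its topological part, that a separable $T_0$-space with a uniform $\omega^\omega$-base is cosmic, and even a $\mathfrak P_0$-space. Under $\omega_1<\mathfrak b$, separability can be weakened to countable discrete cellularity. For locally uniform bases the same conclusions are obtained in [1, 6.7.1] under PFA. The examples in [1] showing the need for $\omega_1<\mathfrak b$ have uncountable cellularity, so they leave open which chain conditions suffice in ZFC.

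A topological space $X$

- has the *Knaster property* if for any non-empty open sets $O_\xi$, $\xi<\omega_1$, there is an uncountable $A\subset\omega_1$ such that $O_\eta\cap O_\xi\neq\emptyset$ for all $\eta,\xi\in A$;
- is *ccc* if it has countable cellularity, and *productively ccc* if $X\times Y$ is ccc for every ccc space $Y$;
- has *countable spread* if all its discrete subspaces are countable;
- has *countable discrete cellularity* if all discrete families of non-empty open sets are countable.

These properties are related as follows:
$$\text{separable}\Rightarrow\text{Knaster}\Rightarrow\text{productively ccc}\Rightarrow\text{ccc}\Rightarrow\text{countable discrete cellularity},$$
$$\text{hereditarily Lindelöf}\Rightarrow\text{countable spread}\Rightarrow\text{ccc}.$$

Our main result is the implication $(6)\Rightarrow(1)$ below. For $\aleph_0$-spaces, $\mathfrak P_0$-spaces and $\Sigma$-spaces, see [1, §1.2].

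**Theorem A.** *For a $T_0$-space $X$ with a locally uniform $\omega^\omega$-base, the following conditions are equivalent:*

1. *$X$ is cosmic;*
2. *$X$ is an $\aleph_0$-space;*
3. *$X$ is a $\mathfrak P_0$-space;*
4. *$X$ has a dense $\Sigma$-subspace with countable extent;*
5. *$X$ is separable;*
6. *$X$ has the Knaster property.*

*If $\omega_1<\mathfrak b$, then they are also equivalent to:*

7. *$X$ has countable discrete cellularity.*

The next two theorems show that none of the other properties in the diagrams can be added to (1)–(6) in ZFC.

**Theorem B.** *The following statements are equivalent:*

1. *$\omega_1<\mathfrak b$;*
2. *every ccc $T_0$-space with a locally uniform $\omega^\omega$-base is cosmic;*
3. *every Lindelöf, productively ccc, locally convex space with an $\omega^\omega$-base is separable.*

**Theorem C.**

1. *Under $\diamondsuit$ there is a non-separable hereditarily Lindelöf topological group with an $\omega^\omega$-base.*
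2. *It is consistent that $\omega_1=\mathfrak b$ and every $T_0$-space of countable spread with a locally uniform $\omega^\omega$-base is cosmic.*

Let $X'^P$ denote the set of points of $X$ that are not $P$-points. The following theorem was known under $\omega_1<\mathfrak b$ [1, 7.4.2]. Its case $X=X'^P$ answers [1, Problem 7.5.3] affirmatively.

**Theorem D.** *If the universal uniformity of a Tychonoff space $X$ has an $\omega^\omega$-base, then $X'^P$ is a closed cosmic subspace of $X$.*

Section 1 contains preliminaries. Theorems A and B are proved in Sections 2 and 3, Theorem C in Sections 4 and 5, and Theorem D in Section 6. Topological groups and locally convex spaces are assumed to be Hausdorff.

## 1. Preliminaries

For $s\in\omega^{<\omega}$ and $\alpha\in\omega^\omega$, consider the clopen set ${\uparrow}s=\{\beta\in\omega^\omega:s\subset\beta\}$ and the compact set ${\downarrow}\alpha=\{\beta\in\omega^\omega:\beta\le\alpha\}$. We write $\le^*$ for eventual domination. We shall often use the fact that every convergent sequence in $\omega^\omega$ is bounded in $(\omega^\omega,\le)$. In particular, this applies to any sequence $\beta_k\in{\uparrow}(\alpha|k)$, $k\in\omega$.

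We need one result from [1].

**Theorem 1.1** (Banakh [1, 6.6.6]). *For a $T_0$-space with a locally uniform $\omega^\omega$-base, the following properties are equivalent: being a $\Sigma$-space with countable extent, being cosmic, being an $\aleph_0$-space, being a $\mathfrak P_0$-space.*

**Lemma 1.2.** *A space $X$ with a locally uniform $\omega^\omega$-base has an $\omega^\omega$-base $(U_\alpha)$ of open symmetric entourages such that $(U_\alpha^n[x])_{\alpha\in\omega^\omega}$ is a neighborhood base at $x$ for all $x\in X$ and $n\ge1$.*

*Proof.* Let $(V_\alpha)$ be a locally uniform $\omega^\omega$-base, and put $T_\alpha[A]=V_\alpha[V_\alpha^{-1}[A]]$. We claim that for each $n\ge 1$, each neighborhood $O$ of $x$ contains a set $T_\alpha^n[V_\alpha[x]]$. For $n=1$ this is the definition. For the inductive step, take $\alpha$ with $T_\alpha[V_\alpha[x]]\subset O$ and then $\beta\ge\alpha$ with $T_\beta^n[V_\beta[x]]\subset V_\alpha[x]$.

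Now let $U_\alpha=\bigcup_{z\in X}V_\alpha[z]^\circ\times V_\alpha[z]^\circ$, and note that $U_\alpha[A]\subset T_\alpha[A]$ for all $A\subset X$. ∎

From now on, locally uniform bases are chosen as in Lemma 1.2. A space with such a base is regular, because $\overline{U_\alpha[x]}\subset U_\alpha^2[x]$. Its subspaces also have locally uniform $\omega^\omega$-bases.

**Lemma 1.3.** *Let $(U_\alpha)$ be a locally uniform $\omega^\omega$-base for $X$, and let $Y\subset X$ be non-separable. There are $x_\xi\in Y$ and $\alpha_\xi\in\omega^\omega$, $\xi<\omega_1$, such that*
$$x_\eta\notin U^4_{\alpha_\xi}[x_\xi]\quad\text{for all }\eta<\xi.\tag{1}$$
*If $A\subset\omega_1$ and $\alpha_\xi\le\beta$ for all $\xi\in A$, then the family $(U_\beta[x_\xi])_{\xi\in A}$ is discrete in $X$.*

*Proof.* Choose $x_\xi\in Y$ outside the closure of $\{x_\eta:\eta<\xi\}$, and then choose $\alpha_\xi$. By (1), no ball $U_\beta[z]$ meets two members of the family. ∎

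For topological groups with a countable $cn$-network at the unit, an analogue of the next proposition is due to Gabriyelyan and Kąkol [4, Theorem 1.7].

**Proposition 1.4.** *Every separable $T_0$-space $X$ with a locally uniform $\omega^\omega$-base $(U_\alpha)$ is cosmic.*

*Proof.* Let $\{d_k:k\in\omega\}$ be dense in $X$. We show that the countably many sets $N_{k,s}=\bigcap_{\beta\in{\uparrow}s}U_\beta[d_k]$ form a network. Given a neighborhood $O$ of $x$, take $\alpha$ with $U_\alpha^2[x]\subset O$.

Suppose that $x\notin N_{k,\alpha|k}$ for all $k$. Choose $\beta_k\in{\uparrow}(\alpha|k)$ with $x\notin U_{\beta_k}[d_k]$, and let $\beta$ bound $(\beta_k)$. Then $U_\beta[x]$ contains no $d_k$, which is impossible. So for some $k$ we have $x\in N_{k,\alpha|k}\subset U_\alpha[d_k]\subset U_\alpha^2[x]\subset O$. ∎

## 2. Characterizing cosmic spaces by the Knaster property

The proof of Theorem A rests on two lemmas. The first derives from the ccc a form of the condition (D) of Gabriyelyan, Kąkol and Leiderman [5]; see also [1, §6.4].

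**Lemma 2.1.** *Let $(U_\alpha)$ be a locally uniform $\omega^\omega$-base for a ccc space $X$. For all $x\in X$ and $\alpha\in\omega^\omega$, the set*
$$N(x,\alpha)=\bigcup_{k\in\omega}\ \bigcap_{\beta\in{\uparrow}(\alpha|k)}U_\beta^2[x]$$
*is a neighborhood of $x$.*

*Proof.* Let $Z=X\setminus N(x,\alpha)$, and assume that $Z\neq\emptyset$. For $z\in Z$ and $k\in\omega$, choose $\beta_{z,k}\in{\uparrow}(\alpha|k)$ with $z\notin U^2_{\beta_{z,k}}[x]$. Let $\beta_z$ bound the sequence $(\beta_{z,k})_{k\in\omega}$. The open set $O_z=U_{\beta_z}[z]$ is disjoint from $U_{\beta_{z,k}}[x]$ for every $k$.

By the ccc, there are points $z_k\in Z$ such that $\bigcup_kO_{z_k}$ is dense in $\bigcup_{z\in Z}O_z$. Let $\beta$ bound the diagonal sequence $(\beta_{z_k,k})_{k\in\omega}$. The open set $U_\beta[x]$ misses every $O_{z_k}$, and therefore misses every $O_z$. Hence $U_\beta[x]\subset N(x,\alpha)$. ∎

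The second lemma is combinatorial. Step 1 of its proof is Todorčević's argument for finding comparable elements in an unbounded chain [10].

**Lemma 2.2.** *Assume $\omega_1=\mathfrak b$, and let $\alpha_\xi,\gamma_\xi\in\omega^\omega$ for $\xi<\omega_1$. There are functions $\beta_\xi\ge\gamma_\xi$, $\xi<\omega_1$, such that every uncountable $A\subset\omega_1$ contains ordinals $\eta,\xi$ with the following properties:*

- (a) *$\gamma_\eta\le\beta_\xi$;*
- (b) *for each $k$ there is $\zeta\in A$ such that $\zeta>\eta$, $\alpha_\zeta|k=\alpha_\eta|k$ and $\gamma_\zeta\le\beta_\xi$.*

*Proof.* Choose non-decreasing functions $\beta_\xi\ge\gamma_\xi$ that form a $\le^*$-increasing and $\le^*$-unbounded sequence. Each uncountable subsequence is then $\le^*$-unbounded.

Let $A$ be uncountable. After deleting countably many elements, we may assume that for all $\eta\in A$ and $k\in\omega$, uncountably many $\zeta\in A$ satisfy
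$$\alpha_\zeta|k=\alpha_\eta|k\quad\text{and}\quad\gamma_\zeta|k=\gamma_\eta|k.$$
Fix such an ordinal $\zeta(\eta,k)>\eta$.

Choose a countable $D\subset A$ such that $\{\beta_\eta:\eta\in D\}$ is dense in $\{\beta_\xi:\xi\in A\}$. Take $\delta<\omega_1$ above all $\zeta(\eta,k)$ with $\eta\in D$ and $k\in\omega$. There are an uncountable $A'\subset A$ and $m\in\omega$ such that
$$\beta_\delta(i)\le\beta_\xi(i)\quad\text{for all }\xi\in A',\ i\ge m.\tag{2}$$
We may also assume that every initial segment of a function $\beta_\xi$, $\xi\in A'$, is shared by uncountably many of these functions.

*Step 1: the choice of $\eta$.* Let $n$ be least such that $\{\beta_\xi(n):\xi\in A'\}$ is infinite. There is $s\in\omega^n$ such that, for infinitely many $j$, the set $A_j=\{\xi\in A':s^\frown j\subset\beta_\xi\}$ is non-empty, and hence uncountable.

Take $\eta\in D$ with $s\subset\beta_\eta$. Take $m'\ge m$ such that $\beta_\eta(i)\le\beta_\delta(i)$ for $i\ge m'$, and fix $j\ge\beta_\eta(m')$ with $A_j$ uncountable. For every $\xi\in A_j$ we have $\beta_\eta\le\beta_\xi$. Indeed, the two functions agree below $n$. For $n\le i<m'$ we have $\beta_\eta(i)\le j\le\beta_\xi(i)$, and for $i\ge m'$ we use (2). So (a) holds for every $\xi\in A_j$.

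*Step 2: the choice of $\xi$.* Write $\zeta_k=\zeta(\eta,k)$. Choose $m_k\ge m$ such that $\gamma_{\zeta_k}(i)\le\beta_\delta(i)$ for $i\ge m_k$, and put
$$h(k)=\max_{i\le m_k}\gamma_{\zeta_k}(i).$$
Some $\xi\in A_j$ satisfies $\beta_\xi(k)>h(k)$ for infinitely many $k$. For each such $k$ we have $\gamma_{\zeta_k}\le\beta_\xi$:

- if $i<k$, then $\gamma_{\zeta_k}(i)=\gamma_\eta(i)\le\beta_\xi(i)$;
- if $k\le i<m_k$, then $\gamma_{\zeta_k}(i)\le h(k)<\beta_\xi(k)\le\beta_\xi(i)$;
- if $i\ge m_k$, then $\gamma_{\zeta_k}(i)\le\beta_\delta(i)\le\beta_\xi(i)$.

This proves (b). ∎

*Proof of Theorem A.* Theorem 1.1 gives $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$. Applied to a dense subspace, it also gives $(4)\Rightarrow(5)$. The implication $(5)\Rightarrow(1)$ is Proposition 1.4, and $(5)\Rightarrow(6)\Rightarrow(7)$ are trivial.

Assume that $X$ is not separable, and take $x_\xi,\alpha_\xi$ from Lemma 1.3.

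If $\omega_1<\mathfrak b$, then uncountably many $\alpha_\xi$ have a common upper bound in $(\omega^\omega,\le)$. By Lemma 1.3, condition (7) fails, and so does (6).

It remains to refute (6) when $\omega_1=\mathfrak b$. Suppose that $X$ has the Knaster property. By Lemma 2.1, there are $\gamma_\xi\ge\alpha_\xi$ with
$$U^2_{\gamma_\xi}[x_\xi]\subset N(x_\xi,\alpha_\xi).$$
Take functions $\beta_\xi$ from Lemma 2.2. There is an uncountable $A\subset\omega_1$ such that the sets $U_{\beta_\xi}[x_\xi]$, $\xi\in A$, pairwise intersect. Since $\gamma_\zeta\le\beta_\zeta$, it follows that
$$\text{if }\zeta,\xi\in A\text{ and }\gamma_\zeta\le\beta_\xi,\text{ then }x_\xi\in U^2_{\gamma_\zeta}[x_\zeta].\tag{3}$$

Let $\eta,\xi\in A$ satisfy (a) and (b). By (a) and (3), we have $x_\xi\in N(x_\eta,\alpha_\eta)$. So there is $k$ such that $x_\xi\in U_\beta^2[x_\eta]$ for all $\beta\in{\uparrow}(\alpha_\eta|k)$.

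Take $\zeta>\eta$ as in (b) for this $k$. Since $\alpha_\zeta\in{\uparrow}(\alpha_\eta|k)$, we get $x_\xi\in U^2_{\alpha_\zeta}[x_\eta]$. By (3), we also have $x_\xi\in U^2_{\gamma_\zeta}[x_\zeta]\subset U^2_{\alpha_\zeta}[x_\zeta]$. Hence $x_\eta\in U^4_{\alpha_\zeta}[x_\zeta]$, contrary to (1). ∎

Each class of spaces in the following corollary is well known to have the Knaster property.

**Corollary 2.3.** *A $T_0$-space with a locally uniform $\omega^\omega$-base is a $\mathfrak P_0$-space if it satisfies one of the following conditions:*

1. *it has precalibre $\omega_1$;*
2. *it carries a finite Borel measure that is positive on all non-empty open sets;*
3. *it is a continuous image of a dense subspace of a product of separable spaces.*

**Remark 2.4.** Local uniformity cannot be replaced by quasi-uniformity. The Sorgenfrey line is separable and has a countable quasi-uniform base, but it is not cosmic.

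**Remark 2.5.** Theorem 6.10.1 of [1] also concerns the space $C_u(X)\subset\mathbb R^X$ of uniformly continuous functions. We do not use that part, and its implication $(8)\Rightarrow(13)$ needs an additional hypothesis. That implication asserts that $C_u(X)$ is $K$-analytic when $X$ has a dense $\sigma$-bounded subset.

Let $X$ consist of the continuous functions from the ordinal space $[0,\mathfrak b)$ to $[-1,1]$, with the uniformity of compact convergence. This uniformity has an $\omega^\omega$-base by [1, §2.4]. Being convex and bounded, $X$ is functionally bounded as a uniform space. The evaluation maps embed $[0,\mathfrak b]$ into $\mathbb R^X$, where evaluation at $\mathfrak b$ means the eventual value. Only this last evaluation is discontinuous on $X$. So $C_u(X)$ contains a closed copy of $[0,\mathfrak b)$ and is not Lindelöf.

## 3. Spaces with countable cellularity under $\omega_1=\mathfrak b$

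In Theorem B, the implication $(1)\Rightarrow(2)$ follows from Theorem A, and $(2)\Rightarrow(3)$ is trivial. The following example gives $(3)\Rightarrow(1)$. It is modelled on Todorčević's ordering of convergent sequences [11], [2].

**Example 3.1.** *Under $\omega_1=\mathfrak b$ there is a non-separable, Lindelöf, productively ccc, locally convex space $E$ with an $\omega^\omega$-base.*

*Proof.* Let $L\subset\omega^\omega$ be an unbounded $\le^*$-chain of type $\omega_1$. Each set $L\cap{\downarrow}\alpha$ is countable. Let $E$ be the space of finitely supported functions $x:L\to\mathbb R$, with the seminorms
$$p_\alpha(x)=\max\big(\{0\}\cup\{|x(l)|:l\in L\cap{\downarrow}\alpha\}\big),\qquad\alpha\in\omega^\omega.$$
The sets $\{x:p_\alpha(x)<2^{-\alpha(0)}\}$ form a neighborhood $\omega^\omega$-base at zero. Every countable subset of $E$ lies in a closed hyperplane $\{x:x(l)=0\}$, so $E$ is not separable.

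*$E$ is Lindelöf.* Let $Z=L\cup\{\infty\}$ be the one-point Lindelöfication of the discrete set $L$. Let $e_l\in E$ be the characteristic function of $\{l\}$, and put $e_\infty=0$. The map $Z\to E$, $z\mapsto e_z$, is continuous. Hence $E$ is a union of continuous images of the spaces $Z^n\times\mathbb R^n$, $n\in\omega$. These are Lindelöf, because finite products of Lindelöf $P$-spaces are Lindelöf.

*$E$ is productively ccc.* Let $Y$ be ccc, and let $O_\xi\times V_\xi$, $\xi<\omega_1$, be non-empty open rectangles in $E\times Y$. We find two that intersect.

Choose rational-valued $x_\xi\in O_\xi$. Choose $\alpha_\xi$ so that $\operatorname{supp}x_\xi\subset{\downarrow}\alpha_\xi$ and $O_\xi$ contains every $y\in E$ that agrees with $x_\xi$ on $L\cap{\downarrow}\alpha_\xi$. We may assume that the supports form a $\Delta$-system with root $R$, that $x_\xi|R$ does not depend on $\xi$, and that the sets $F_\xi=\operatorname{supp}x_\xi\setminus R$ have the same size $n$. If $n=0$, the ccc of $Y$ finishes the proof. So let $n>0$, and regard each $F_\xi$ as a point of $(\omega^\omega)^n$.

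For each $Q$ in a countable base of $(\omega^\omega)^n$, choose a countable $D_Q\subset\{\xi:F_\xi\in Q\}$ such that $\bigcup_{\eta\in D_Q}V_\eta$ is dense in $\bigcup\{V_\xi:F_\xi\in Q\}$. Put $D=\bigcup_QD_Q$.

Each set ${\downarrow}\alpha$ meets only countably many $F_\xi$. So all but countably many $\xi$ satisfy $F_\xi\cap{\downarrow}\alpha_\eta=\emptyset$ for every $\eta\in D$. Since $Y$ is ccc, one of these $\xi$ is such that $V_\xi$ meets $V_\zeta$ for uncountably many $\zeta$. Choose such a $\zeta$ with $F_\zeta\cap{\downarrow}\alpha_\xi=\emptyset$.

Since ${\downarrow}\alpha_\xi$ is closed, $F_\zeta$ has a basic neighborhood $Q$ consisting of tuples that miss ${\downarrow}\alpha_\xi$. Then $V_\xi\cap V_\eta\neq\emptyset$ for some $\eta\in D_Q$. We have
$$F_\eta\cap{\downarrow}\alpha_\xi=\emptyset=F_\xi\cap{\downarrow}\alpha_\eta,$$
and in particular $\eta\ne\xi$. The function that equals $x_\eta$ on $\operatorname{supp}x_\eta$, equals $x_\xi$ on $\operatorname{supp}x_\xi$, and vanishes elsewhere belongs to $O_\eta\cap O_\xi$. ∎

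## 4. A hereditarily Lindelöf group under $\diamondsuit$

In this section we prove Theorem C(1). The group will consist of countable compact subsets of $\omega^\omega$. They are built recursively, in the manner of the compact neighborhoods of the Kunen line [8].

By a *ring* we mean a non-empty family of countable compact subsets of $\omega^\omega$ that is closed under unions, differences and the operations $g\mapsto g\cap{\uparrow}t$. Let $\mathcal S$ be the countable family of finite unions of sets ${\uparrow}t$, including $\emptyset$.

Since $\diamondsuit$ implies CH, there are sequences $(g_i^\delta,K_i^\delta)_{i<\delta}$, $\delta<\omega_1$, with the following property. Every $\omega_1$-sequence of pairs of compact subsets of $\omega^\omega$ has $(g_i^\delta,K_i^\delta)_{i<\delta}$ as its initial segment for stationarily many $\delta$.

**The construction.** We define a continuous increasing chain of countable rings $G_\xi$, $\xi<\omega_1$, starting with $G_0=\{\emptyset\}$. Given $G_\xi$, consider the poset
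$$P_\xi=\{(s,c)\in\omega^{<\omega}\times G_\xi:c\cap{\uparrow}s=\emptyset\},$$
in which $(s',c')$ extends $(s,c)$ if $s\subset s'$ and $c'\setminus{\uparrow}s=c$.

For $\delta\le\xi$, $S\in\mathcal S$, $t\in\omega^{<\omega}$ and $u\in G_\xi$, let $E(\delta,S,t,u)$ consist of all $(s,c)\in P_\xi$ such that $t\subset s$ and, for some $i<\delta$,
$$K_i^\delta\cap{\uparrow}s=\emptyset\quad\text{and}\quad u\cup(c\cap{\uparrow}t)\text{ agrees with }g_i^\delta\text{ on }K_i^\delta\setminus S.$$
Here two sets *agree on* $K$ if they have the same intersection with $K$.

There are countably many such sets $E$, and $\bigcup G_\xi$ is countable. So we can choose a sequence $(s_n,c_n)$ of successive extensions in $P_\xi$ such that:

- $f_\xi=\bigcup_ns_n$ belongs to $\omega^\omega\setminus\bigcup G_\xi$;
- for each of the sets $E$, some $(s_n,c_n)$ either belongs to $E$ or has no extension in $E$.

Put $b_\xi=\{f_\xi\}\cup\bigcup_nc_n$. Since $b_\xi\setminus{\uparrow}s_n=c_n$ for all $n$, the set $b_\xi$ is compact. Moreover, $b_\xi\setminus{\uparrow}t\in G_\xi$ for every finite $t\subset f_\xi$. Let
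$$G_{\xi+1}=G_\xi\cup\{u\cup(b_\xi\cap{\uparrow}t):t\subset f_\xi,\ u\in G_\xi,\ u\cap{\uparrow}t=\emptyset\}.$$
Any two members of $G_{\xi+1}$ can be written, for a common and arbitrarily long $t\subset f_\xi$, as $u$ or $u\cup(b_\xi\cap{\uparrow}t)$ with $u\in G_\xi$ disjoint from ${\uparrow}t$. It follows that $G_{\xi+1}$ is a ring.

Under symmetric difference, $G=\bigcup_{\xi<\omega_1}G_\xi$ is a group. The subgroups $\{g\in G:g\cap{\downarrow}\alpha=\emptyset\}$ form a neighborhood $\omega^\omega$-base of a Hausdorff group topology. The non-empty open set $\{g\in G:f_\xi\in g\}$ misses $G_\xi$, so $G$ is not separable.

**The group $G$ is hereditarily Lindelöf.** Write $[g,K]$ for the set of $h\in G$ that agree with $g$ on $K$. Consider basic open sets $[g_i,K_i]$, $i<\omega_1$, where $g_i\in G$ and $K_i={\downarrow}\alpha_i$. It suffices to show that countably many of them have the same union as the whole family.

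For $S\in\mathcal S$ and $\delta\le\omega_1$, put
$$W(S,\delta)=\bigcup_{i<\delta}[g_i,K_i\setminus S].$$
For all $\delta$ in some club, we have $\{g_i:i<\delta\}\subset G_\delta$ and $G_\delta\cap W(S,\omega_1)\subset W(S,\delta)$ for every $S\in\mathcal S$. Fix such a $\delta$ with $(g_i,K_i)_{i<\delta}=(g_i^\delta,K_i^\delta)_{i<\delta}$. We prove by induction on $\xi\ge\delta$ that
$$G_\xi\cap W(S,\omega_1)\subset W(S,\delta)\quad\text{for all }S\in\mathcal S.\tag{4}$$
The case $S=\emptyset$ then completes the proof.

Only the successor step needs an argument. Let $h=u\cup(b_\xi\cap{\uparrow}t)$ belong to $W(S,\omega_1)$, where $t\subset f_\xi$, $u\in G_\xi$ and $u\cap{\uparrow}t=\emptyset$. Put $E=E(\delta,S,t,u)$. The sequence chosen at stage $\xi$ has a term $(s,c)$ with $t\subset s$ that either belongs to $E$ or has no extension in $E$. Observe that
$$h':=h\setminus{\uparrow}s=u\cup(c\cap{\uparrow}t)\in G_\xi.$$

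Since $h'$ agrees with $h$ outside ${\uparrow}s$, we have $h'\in W(S\cup{\uparrow}s,\omega_1)$. By the inductive hypothesis, $h'$ agrees with $g_i$ on $K_i\setminus(S\cup{\uparrow}s)$ for some $i<\delta$. Put $c'=c\cup(g_i\cap{\uparrow}s)\in G_\xi$. Choose $s'=s^\frown m$ so that ${\uparrow}s'$ misses the compact set $K_i\cup g_i$. Then $(s',c')\in P_\xi$ extends $(s,c)$. It belongs to $E$, because the set
$$u\cup(c'\cap{\uparrow}t)=h'\cup(g_i\cap{\uparrow}s)$$
agrees with $g_i$ on $K_i\setminus S$.

Thus $(s,c)$ has an extension in $E$, and so it belongs to $E$. This gives $j<\delta$ such that $K_j\cap{\uparrow}s=\emptyset$ and $h'\in[g_j,K_j\setminus S]$. As $h$ and $h'$ agree on $K_j$, we get $h\in W(S,\delta)$. This proves (4) and Theorem C(1). ∎

**Problem 4.1.** Can $\diamondsuit$ be replaced by CH in Theorem C(1)?

## 5. Spaces with countable spread in a model of $\omega_1=\mathfrak b$

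In this section we prove Theorem C(2). To keep $\mathfrak b$ small we use ultrafilter limits of conditions. This technique goes back to Miller [9] and was developed in [6], [3].

A *separating system* consists of functions $\alpha_\eta\in\omega^\omega$ and sets $W(\eta,n,k)\subset\omega_1$, for $\eta<\omega_1$ and $n,k\in\omega$, such that:

- $W(\eta,n,k+1)\subset W(\eta,n,k)$;
- if $\eta\neq\xi$ and $\alpha_\eta|n=\alpha_\xi|n$, then $W(\eta,n,k)\cap W(\xi,n,k)=\emptyset$ for some $k$.

A *solution* of the system is an uncountable $A\subset\omega_1$, together with functions $\sigma_\eta\in\omega^\omega$ for $\eta\in A$, such that $\xi\notin\bigcap_nW(\eta,n,\sigma_\eta(n))$ for all distinct $\eta,\xi\in A$.

**Lemma 5.1.** *If every separating system has a solution, then every $T_0$-space $X$ of countable spread with a locally uniform $\omega^\omega$-base $(U_\alpha)$ is cosmic.*

*Proof.* Otherwise $X$ is not separable, by Proposition 1.4. Take $x_\xi,\alpha_\xi$ from Lemma 1.3. The subspace $\{x_\xi:\xi<\omega_1\}$ is left-separated and has countable spread, so it is hereditarily Lindelöf.

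Fix $\eta$ and $n$, and put $s=\alpha_\eta|n$. The set $\{x_\xi:\xi>\eta,\ s\subset\alpha_\xi\}$ is covered by countably many balls $U_{\alpha_\zeta}[x_\zeta]$ with $\zeta>\eta$ and $s\subset\alpha_\zeta$. By (1), each point $y$ of such a ball satisfies $U_{\alpha_\zeta}[y]\cap U_{\alpha_\zeta}[x_\eta]=\emptyset$.

So there is an increasing chain of countable sets $D_\eta\subset\omega^\omega$, with $\alpha_\eta\in D_\eta$, that has the following property. If $\eta<\xi$ and $\alpha_\eta,\alpha_\xi\in{\uparrow}s$, then $U_\gamma[x_\eta]\cap U_\gamma[x_\xi]=\emptyset$ for some $\gamma\in D_\eta\cap{\uparrow}s$.

Enumerate $D_\eta\cap{\uparrow}(\alpha_\eta|n)$ as $\{\gamma(\eta,n,j):j\in\omega\}$, allowing repetitions. The sets
$$W(\eta,n,k)=\Big\{\xi:x_\xi\in\bigcap_{j\le k}U_{\gamma(\eta,n,j)}[x_\eta]\Big\}$$
form a separating system. Let $A$ and $(\sigma_\eta)_{\eta\in A}$ be a solution.

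For $\eta\in A$, the functions $\gamma(\eta,n,j)$ with $n\in\omega$ and $j\le\sigma_\eta(n)$ form a sequence converging to $\alpha_\eta$. Let $\beta_\eta$ bound it. The ball $U_{\beta_\eta}[x_\eta]$ contains no $x_\xi$ with $\xi\in A\setminus\{\eta\}$. Hence $\{x_\eta:\eta\in A\}$ is an uncountable discrete subspace, a contradiction. ∎

**Lemma 5.2.** *Assume CH. For every separating system there is a forcing poset $Q$ of size $\omega_1$ such that:*

- (a) *for any $(p_i)_{i<\omega_1}$ in $Q$ there is an uncountable $I\subset\omega_1$ such that, for each injective sequence $(i_j)_{j\in\omega}$ in $I$, some $q\in Q$ has all its extensions compatible with $p_{i_j}$ for infinitely many $j$;*
- (b) *$Q$ is ccc, and some condition forces that the system has a solution.*

*Proof.* Fix a free ultrafilter $\mathcal U$ on $\omega$; "almost all $j$" will refer to $\mathcal U$. Identify each $\eta<\omega_1$ with the principal ultrafilter at $\eta$. By CH, there is a set $\mathcal V\supset\omega_1$ of $\omega_1$ many ultrafilters on $\omega_1$ that is closed under $\mathcal U$-limits of sequences.

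A condition $p$ consists of a finite set $a^p\subset\omega_1$, finite sequences $\sigma^p_\eta\in\omega^{<\omega}$ for $\eta\in a^p$, and a finite set $v^p$ with $a^p\subset v^p\subset\mathcal V$. We require that
$$W_\eta^p:=\bigcap_{n<|\sigma_\eta^p|}W(\eta,n,\sigma^p_\eta(n))\notin u\quad\text{for all }\eta\in a^p,\ u\in v^p\setminus\{\eta\}.\tag{5}$$
The empty intersection is $\omega_1$. A stronger condition enlarges $a^p$ and $v^p$ and end-extends each $\sigma^p_\eta$.

Call an ultrafilter $u$ *attached* to $(\eta,n)$ if $W(\eta,n,k)\in u$ for all $k$. Given $u$ and $s\in\omega^n$, there is at most one $\eta$ such that $s\subset\alpha_\eta$ and $u$ is attached to $(\eta,n)$.

*Proof of (a).* Choose $I$ so that the sets $a^{p_i}$, $i\in I$, form a $\Delta$-system with root $a$, and so that the following data do not depend on $i\in I$:

- the sequences $\sigma^{p_i}_\eta$ for $\eta\in a$;
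- the number $m=|v^{p_i}|$;
- the finite set of sequences $\{\alpha_\eta|\,|\sigma^{p_i}_\eta|:\eta\in a^{p_i}\setminus a\}$.

Given an injective sequence $(i_j)$ in $I$, write $r_j=p_{i_j}$ and $v^{r_j}=\{u_{j,l}:l<m\}$. Let $u_l$ be the $\mathcal U$-limit of $(u_{j,l})_{j\in\omega}$. Note that $u_l$ is the principal ultrafilter $\eta$ if and only if $u_{j,l}=\eta$ for almost all $j$.

Define $q$ by $a^q=a$, $\sigma_\eta^q=\sigma_\eta^{r_0}$ for $\eta\in a$, and $v^q=a\cup\{u_l:l<m\}$. The preceding observation shows that $q$ satisfies (5).

Let $r$ extend $q$. For almost all $j$, the following three statements hold.

1. $a^r\cap a^{r_j}=a$.
2. $W^r_\eta\notin u$ for all $\eta\in a^r$ and $u\in v^{r_j}\setminus\{\eta\}$. Indeed, for each $l<m$, either $u_l=\eta$, or $W_\eta^r\notin u_l$ by (5).
3. No $u\in v^r$ is attached to $(\eta,|\sigma^{r_j}_\eta|)$ with $\eta\in a^{r_j}\setminus a$. Indeed, only finitely many ordinals $\eta$ can violate this, and the sets $a^{r_j}\setminus a$ are pairwise disjoint.

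For such $j$, take the sets $a^r\cup a^{r_j}$ and $v^r\cup v^{r_j}$. Keep $\sigma^r_\eta$ for $\eta\in a^r$. For $\eta\in a^{r_j}\setminus a$, append to $\sigma_\eta^{r_j}$ a number $k$ so large that $W(\eta,|\sigma_\eta^{r_j}|,k)$ belongs to no $u\in v^r$. The result satisfies (5) and extends both $r$ and $r_j$.

*Proof of (b).* In (a), a common extension of $q$ and some $p_{i_j}$ is compatible with another $p_{i_{j'}}$. Hence $Q$ is ccc.

For each $\eta$, consider the condition with $a=v=\{\eta\}$ and $\sigma_\eta=\emptyset$. By the ccc, some condition forces that uncountably many of these belong to the generic filter. Lengthening any $\sigma^p_\eta$ preserves (5). So the generic filter gives a solution, with $A$ the union of the sets $a^p$. ∎

*Proof of Theorem C(2).* Start with a model of GCH, and fix an unbounded $\le^*$-increasing sequence $(f_i)_{i<\omega_1}$. Perform a finite support iteration of length $\omega_2$ of the posets from Lemma 5.2, each restricted to a condition as in (b).

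CH holds at every intermediate stage, and every separating system of the final model appears at such a stage. By the usual bookkeeping, every separating system in the final model has a solution. In view of Lemma 5.1, it remains to check by induction that $(f_i)$ stays unbounded.

*Successor stages.* Suppose that $p\in Q$ forces $f_i\le^*\dot g$ for all $i$. For some $m$ and uncountably many $i$, there are extensions $p_i$ of $p$ forcing $f_i(n)\le\dot g(n)$ for all $n\ge m$. Apply (a) to these conditions. Since $(f_i)_{i\in I}$ is unbounded, there are $n\ge m$ and an injective sequence $(i_j)$ in $I$ with $f_{i_j}(n)\to\infty$. An extension of $q$ that decides $\dot g(n)$ is compatible with only finitely many $p_{i_j}$, contrary to (a).

*Limit stages.* The argument is standard (cf. [7]). No reals are added at a stage of uncountable cofinality. Suppose that $\dot g$ dominates all $f_i$ at a stage $\lambda$ of countable cofinality. There are $\mu<\lambda$ and $m$ such that, for uncountably many $i$, some condition in the generic filter of stage $\mu$ forces $f_i(n)\le\dot g(n)$ for all $n\ge m$. The set $I$ of all such $i$ belongs to the model of stage $\mu$, and $\sup_{i\in I}f_i(n)<\infty$ for $n\ge m$. So $(f_i)$ is already bounded at stage $\mu$, a contradiction. ∎

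## 6. Spaces with $\omega^\omega$-based universal uniformity

*Proof of Theorem D.* Let $(U_\alpha)$ be an $\omega^\omega$-base of the universal uniformity consisting of open symmetric entourages, and put $Y=X'^P$. For each $x\in Y$, fix a decreasing sequence of neighborhoods $O_k(x)$ whose intersection is not a neighborhood of $x$. For $s\in\omega^k$, put
$$B_s=\{x\in Y:U_\beta[x]\not\subset O_k(x)\text{ for all }\beta\in{\uparrow}s\}.$$
For every $x\in Y$ and $\alpha\in\omega^\omega$, there is $k$ with $x\in B_{\alpha|k}$. Otherwise there are $\beta_k\in{\uparrow}(\alpha|k)$ with $U_{\beta_k}[x]\subset O_k(x)$, and an upper bound $\beta$ of $(\beta_k)$ gives $U_\beta[x]\subset\bigcap_kO_k(x)$.

Suppose that $Y$ is not separable, and take $x_\xi\in Y$ and $\alpha_\xi$ from Lemma 1.3. Let $c_\xi\in2^{\omega^{<\omega}}$ be the characteristic function of $\{s:x_\xi\in B_s\}$. The space $\omega^\omega\times2^{\omega^{<\omega}}$ is second countable. So there are $\xi$ and distinct ordinals $\xi_j$, $j\in\omega$, such that
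$$(\alpha_{\xi_j},c_{\xi_j})\to(\alpha_\xi,c_\xi).$$
Write $y_j=x_{\xi_j}$, and let $\beta$ bound $(\alpha_{\xi_j})$. By Lemma 1.3, the family $(U_\beta[y_j])_{j\in\omega}$ is discrete.

Choose continuous functions $h_j:X\to[0,1]$ with $h_j(y_j)=1$ that vanish outside $U_\beta[y_j]\cap O_j(y_j)$. The pseudometric $d(x,y)=\sum_j|h_j(x)-h_j(y)|$ is continuous. Hence some $U_\alpha$ is contained in $\{(x,y):d(x,y)<1\}$, and then $U_\alpha[y_j]\subset O_j(y_j)$ for all $j$.

Take $k$ with $x_\xi\in B_{\alpha|k}$. For all sufficiently large $j\ge k$ we have $y_j\in B_{\alpha|k}$, and so $U_\alpha[y_j]\not\subset O_k(y_j)$. This contradicts $O_j(y_j)\subset O_k(y_j)$.

Thus $Y$ is separable, and it is cosmic by Proposition 1.4. A $P$-point of $X$ cannot lie in the closure of a countable set that does not contain it, so $Y$ is closed. ∎
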